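\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\boldsymbol\epsilon}
\newcommand{\tJ}{\widetilde J}
\newcommand{\tP}{\widetilde P}
\DeclareMathOperator{\vcsp}{VCSP}
\DeclareMathOperator{\csp}{CSP}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\com}{com}

\begin{document}

\title{A Dichotomy for Finite-Valued Piecewise Linear\\ Homogeneous Constraint Satisfaction Problems}
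\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bodirsky, Mamino and Viola introduced piecewise linear homogeneous (PLH) cost functions as a setting for valued constraint satisfaction problems (VCSPs) over the rationals, and asked for a complexity classification. We give the classification for all languages that do not use the value $+\infty$. For each such language, either the infimum of every instance can be computed in polynomial time, by a fixed level of the Sherali--Adams hierarchy, or the VCSP is NP-complete. The cost functions may be discontinuous and unbounded in both directions. The hardness half holds for arbitrary piecewise linear cost functions, and contains the Thapper--\v Zivn\'y dichotomy for finite domains as a special case.
\end{abstract}

\section{Introduction}

An instance of a \emph{valued constraint satisfaction problem (VCSP)} is a sum of cost functions, each applied to a few variables, and the question is how small this sum can be made. The cost functions come from a fixed finite set, the \emph{language}, and one would like to know how the complexity of the problem depends on it.

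Over finite domains the answer is known. Thapper and \v Zivn\'y~\cite{TZ} proved that a \emph{finite-valued} language, that is, one without the cost $+\infty$, is either solved by the basic linear programming relaxation or NP-hard. The classification with infinite costs followed from~\cite{KO,KKR} and the dichotomy for classical CSPs~\cite{Bulatov,Zhuk}.

Over infinite domains no dichotomy holds without restrictions~\cite{BG}. Bodirsky, Mamino and Viola~\cite{BMV18} proposed to study the \emph{piecewise linear homogeneous (PLH)} cost functions, which are those first-order definable in $(\Q;<,1,(c\cdot)_{c\in\Q})$. They showed that the submodular ones form a maximally tractable class, and set the goal of classifying all PLH languages. Larger tractable classes were found later. Languages with symmetric fractional polymorphisms of all arities are solved by the basic relaxation on a finite sample~\cite{BMV22}, and this relaxation can be combined with affine integer programming~\cite{VZ}. Bodirsky, Bonnet and Semani\v sinov\'a~\cite{BBS} proved a dichotomy for \emph{temporal} languages, whose costs depend only on the order of the arguments. General PLH languages have no comparable symmetry, and their costs can be unbounded. The latter leads to tractable cases of a new kind.

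\begin{example}\label{ex:median}
Let $f(x,y)$ be the median of $x$, $y$ and $0$, and consider the language $\{f,-f\}$. Every instance describes an odd, positively homogeneous function. Its infimum is therefore $0$ if the summands cancel, and $-\infty$ if they do not, so the problem is easy. The basic relaxation nevertheless gives the value $-\frac12$ to a fractional solution of $f(x,y)-f(x,y)$. Make both variables uniform on $\{0,1\}$, different in the first summand and equal in the second.
\end{example}

In this paper we classify all finite-valued PLH languages. A relaxation is called \emph{exact} for a language if its value is never below the true infimum (Definition~\ref{def:sa}).

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a finite set of finite-valued PLH cost functions of arity at most $r$, and let $k=(r+1)^2+r$.
\begin{enumerate}
\item If level $k$ of the Sherali--Adams hierarchy is exact for $\Gamma$, then the infimum of an instance, in $\Q\cup\{-\infty\}$, can be computed in polynomial time.
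\item Otherwise it is NP-complete to decide whether an instance has an assignment of cost less than a given threshold. The same holds for cost at most the threshold.
\end{enumerate}
\end{theorem}

With a strict threshold, every finite-valued PLH language is thus in P or NP-complete. With a non-strict threshold this remains true if the cost functions are lower semicontinuous or have finite range (Corollary~\ref{cor:lsc}). Without some such condition, the question whether the infimum is attained encodes an arbitrary classical PLH CSP (Section~\ref{sec:why}). Those problems, and with them the languages that use $+\infty$, are not classified here.

Most of the work goes into part~2, which we prove for all piecewise linear languages. Section~\ref{sec:cost} adds limit points to $\Q^n$ so that infima become minima. Section~\ref{sec:sym} shows that, unless the language is NP-hard, a symmetric instance has a symmetric solution, provided that some variables fixed by the symmetry set the scale. The proof uses neither cores nor polymorphisms. It combines a reduction from independent set with a count of vertices of polyhedra. For costs bounded below this already yields exactness of the basic relaxation. Section~\ref{sec:exact} removes the proviso, and this is where higher levels of the hierarchy are needed. Section~\ref{sec:tract} gives the algorithm, which is a form of the sampling method of~\cite{BMV18,BMV22}. Section~\ref{sec:end} lists open problems.

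\section{Valued Constraint Satisfaction Problems}\label{sec:vcsp}

From now on a \emph{language} is a finite set $\Gamma$ of functions $f\colon\Q^{\operatorname{ar}(f)}\to\Q$, and $r\ge1$ is a bound on their arities.

\begin{definition}
An \emph{instance} consists of a finite set $V$ of variables, a sum $\phi$ of terms $f(v_1,\dots,v_{\operatorname{ar}(f)})$ with $f\in\Gamma$ and $v_i\in V$, and a threshold $u\in\Q$. The problem $\vcsp(\Gamma)$ asks whether $\phi(x)\le u$ for some $x\in\Q^V$. The problem $\vcsp^<(\Gamma)$ asks whether $\phi(x)<u$ for some $x\in\Q^V$.
\end{definition}

We use the Sherali--Adams hierarchy~\cite{SA} in the following form.

\begin{definition}\label{def:sa}
A \emph{pseudo-distribution $\mu$ of level $\ell$} on $V$ consists of finite sets $D_v$, for $v\in V$, and rational probability distributions $\mu_C$ on $\prod_{v\in C}D_v$, for $C\subseteq V$ with $|C|\le\ell$. We require that $\mu_{C'}$ is the marginal of $\mu_C$ whenever $C'\subseteq C$, and that $D_v$ is the support of $\mu_{\{v\}}$.

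If $\ell\ge r$ and all $D_v\subseteq\Q$, then $\mu(\phi)$ is the sum of the expected values of the terms of $\phi$, each taken under the distribution for its set of variables. Level $\ell$ is \emph{exact} for $\Gamma$ if $\mu(\phi)\ge\inf\phi$ for all $\phi$ and all such $\mu$.
\end{definition}

The \emph{basic relaxation} has one distribution for each term and one for each variable, and only asks that they agree on single variables. Its exactness is defined in the same way.

Conditioning a pseudo-distribution of level $\ell$ on the values of the variables in $C$ gives one of level $\ell-|C|$. If this is still at least $r$, then $\mu(\phi)$ is an average of the values of the conditioned pseudo-distributions.

\section{Cost Functions over the Rationals}\label{sec:cost}

\subsection{Piecewise Linear Functions}

A function $f\colon\Q^n\to\Q$ is \emph{piecewise linear (PL)} if it is first-order definable in $(\Q;+,1,\le)$. By quantifier elimination~\cite{FR}, there is then a finite arrangement of rational affine hyperplanes such that $f$ is affine on each cell. A \emph{cell} is a non-empty set obtained by choosing, for every hyperplane, either the hyperplane itself or one of its open sides. If $f$ is PLH, the hyperplanes can be taken of the forms $x_i=c$ and $x_i=cx_j$~\cite{BMV18}.

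For a PL language both problems are in NP: guess a cell for each term and solve a linear program. Throughout Sections~\ref{sec:cost}--\ref{sec:exact}, $\Gamma$ is a PL language.

\begin{definition}
An \emph{expression} on a finite set $W$ of variables is a rational constant plus a combination of terms over $\Gamma$ with non-negative rational coefficients. It is \emph{valid} if it is non-negative on $\Q^W$.
\end{definition}

\subsection{Points}

As in~\cite{BMV18}, we work in the ordered field $\Q((\eps))$ of Laurent series in a positive infinitesimal $\eps$. PL functions extend to this field by the same formulas. Let $\cO=\Q[[\eps]]$ be the subring of finite elements, and let $\st\colon\cO\to\Q$ take the constant coefficient.

\begin{definition}
A \emph{point} $a$ on $W$ consists of a \emph{weight} $t\in\cO$ with $t>0$ and \emph{coordinates} $a_w\in\cO$ for $w\in W$. The value of an expression $J$ at $a$ is the rational number
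\[J(a)=\st\bigl(t\cdot J((a_w/t)_{w\in W})\bigr).\]
For valid $G$, we write $Z(G)$ for the set of \emph{zeros} of $G$, that is, of points $a$ with $G(a)=0$.
\end{definition}

A rational assignment is a point of weight $1$. Points of infinitesimal weight describe the behaviour of $J$ at infinity. Multiplying the weight and all coordinates by a positive rational multiplies all values by that number, and we often use this to normalise a point. Points that are combined into a larger point always have the same weight.

After homogenising the hyperplanes, the half-space $t>0$ is partitioned into finitely many conical cells, on each of which $t\cdot J((a_w/t)_w)$ is a rational linear form in the weight and the coordinates. In particular, $J(a)$ is well defined.

\begin{lemma}\label{lem:cones}
Let $J_1,\dots,J_n$ be expressions on $W$. The set of vectors $(J_1(a),\dots,J_n(a))$, where $a$ ranges over all points, is a finite union of finitely generated cones. It is the closure of $\{t(J_1(x),\dots,J_n(x))\mid x\in\Q^W,\ t\in\Q_{>0}\}$.
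\end{lemma}
\begin{proof}
Take cells on which all the $J_i$ are linear. If a point lies in a cell, its image under $\st$ lies in the closure of that cell. Conversely, if $\rho$ is a rational vector in the closure and $\sigma$ is a rational vector in the cell, then $\rho+\eps\sigma$ is a point in the cell with image $\rho$. So the set is the union of the linear images of the closed cells.
\end{proof}

In particular, valid expressions are non-negative at all points. The next lemma is the exact penalty principle of linear programming.

\begin{lemma}\label{lem:penalty}
Let $G$ and $B$ be valid, and let $A$ be an expression or a maximum of finitely many expressions.
\begin{enumerate}
\item[(a)] If $A\ge0$ on $Z(G)$, then there is $M\in\mathbb N$ with $A+MG\ge0$ at all points.
\item[(b)] Suppose that $A\ge0$ holds on $Z(G+B)$ but not on all of $Z(G)$. Then there is a rational $\lambda>0$ such that $A+\lambda B\ge0$ on $Z(G)$, with equality at some zero of $G$ where $B=1$.
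\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:cones}, the vectors $(A,B,G)$ form a finite union of finitely generated cones. It suffices to satisfy the inequalities on the generators, all of which have $B,G\ge0$. For~(b), let $\lambda$ be the maximum of $-A/B$ over the generators with $G=0$ and $B>0$.
\end{proof}

If $A$ is an expression with $A\ge0$ on $Z(G)$, then $A+(M+1)G$ is valid, and its zeros are the zeros of $G$ at which $A=0$. We say that it is obtained from $G$ by \emph{imposing} $A=0$.

We also need the shape of an expression as a function of one coordinate $z\in\cO$, when the weight and the other coordinates are fixed. Each hyperplane contributes at most one \emph{breakpoint}, so the number of breakpoints is bounded by a constant that depends only on the expression. On an interval between consecutive breakpoints the value is $\st(cz+d)$, with $c\in\Q$ and $d\in\cO$, and $\st$ maps this interval onto a closed interval of $\Q$. Hence a tuple of such functions with $K$ breakpoints in total maps $\cO$ onto a union of at most $2K+1$ closed intervals of lines. A non-negative function of this kind attains its minimum, and its minimisers form a union of boundedly many convex sets.

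\subsection{Points Where All Valid Expressions Vanish}

The expressions on $r+1$ variables lie in a finite-dimensional space. Choose finitely many valid ones that span all the valid ones, and let $\Pi$ be their sum. Then every valid expression on $r+1$ variables vanishes wherever $\Pi$ does. For a set $C$ of variables, put
\[P_C=1+\sum_{(v_0,\dots,v_r)\in C^{r+1}}\Pi(v_0,\dots,v_r).\]
This expression is valid. Note that $P_\emptyset(a)=\st(t)$ and that $P_{C'}\le P_C$ for $C'\subseteq C$.

A pseudo-distribution may have its values in $\cO$. It then comes with a weight $t$, and $\mu(J)$ is computed term by term from the values at points of weight $t$.

\begin{lemma}\label{lem:null}
\begin{enumerate}
\item[(a)] Let $P_C(a)=0$. Let $a'$ be a point with the weight of $a$, all of whose coordinates occur among the $a_v$ with $v\in C$. Then every valid expression vanishes at $a'$.
\item[(b)] Let $\mu$ have level at least $r$. If $J$ vanishes on $\prod_v D_v$, then $\mu(J)=0$.
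\end{enumerate}
\end{lemma}
\begin{proof}
Fix a base point $a^0$, and write $x^T$ for the point that agrees with $x$ on $T$ and with $a^0$ elsewhere. M\"obius inversion, applied to each term of $J$, gives
\[J(x)=\sum_{|T|\le r}J_T(x),\qquad\text{where } J_T(x)=\sum_{T'\subseteq T}(-1)^{|T\setminus T'|}J(x^{T'}).\]
For~(a), let all coordinates of $a^0$ be equal to one coordinate of $a'$, and take $x=a'$. Each $x^{T'}$ has at most $r+1$ distinct coordinates. Identifying variables turns a valid $J$ into a valid expression on $r+1$ variables, so $J(x^{T'})=0$.

For~(b), take $a^0\in\prod_vD_v$. Then every $J_T$ vanishes on this product. By consistency of the marginals, $\mu(J)=\sum_T\mathbb E_{\mu_T}J_T=0$.
\end{proof}

\section{Symmetric Solutions}\label{sec:sym}

In this section and the next, we assume the following.
\begin{equation}\label{eq:nothard}
\text{At least one of $\vcsp(\Gamma)$ and $\vcsp^<(\Gamma)$ is not NP-hard.}\tag{$*$}
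\end{equation}

Let a finite group $H$ act on a set $W$ of variables. It acts on points by $(\gamma a)_{\gamma w}=a_w$. An expression $J$ is \emph{invariant} if $J(\gamma a)=J(a)$ for all $\gamma$ and $a$. It is \emph{separated} if none of its terms contains two distinct variables from the same orbit. A point is \emph{invariant} if it is constant on each orbit.

\begin{theorem}\label{thm:sym}
Assume~\eqref{eq:nothard}. Let $G$ and $A$ be invariant separated expressions, with $G$ valid, and let $F$ be a set of variables fixed by $H$. Suppose that $A\ge0$ at all zeros of $G$ with $P_F=0$, and at all invariant zeros of $G$. Then $A\ge0$ at all zeros of $G$.
\end{theorem}

We suppose that the conclusion fails, and spend the rest of the section deriving a contradiction. Write $P=P_F$.

\subsection{Reduction to One Variable}

By Lemma~\ref{lem:penalty}(b), there is $\lambda>0$ with $A+\lambda P\ge0$ on $Z(G)$, and equality holds at a zero with $P=1$. Impose $A+\lambda P=0$, and call the result $G$ again. It is invariant and separated. It has a zero with $P=1$. It has no invariant zero with $P=1$, because $A=-\lambda<0$ at such a zero.

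Now identify the variables within an orbit, one orbit after another, for as long as a zero with $P=1$ survives. This preserves invariance and separatedness. The process must stop, so we reach the following situation.
\begin{itemize}
\item $G$ has a zero with $P=1$, but no such zero is constant on a certain orbit, whose variables we number $1,\dots,q$.
\item On $Z(G)$ we have $-P=A/\lambda$. Therefore, in the presence of the constraint $G=0$, we may use negative multiples of $P$ in expressions.
\end{itemize}

Write $x$ for the coordinates outside $F$, and suppress the weight and the coordinates in $F$ from the notation. For $w\in\{1,\dots,q\}$, let $\varphi_w(x,z)$ be $G$ with the variable $w$ replaced by a new variable $z$. This is a valid expression, and
\begin{equation}\label{eq:equivariant}
\varphi_{\gamma w}(\gamma x,z)=\varphi_w(x,z).
\end{equation}
Let $x$ be a zero of $G$ with $P=1$. Then $\varphi_w(x,x_w)=0$ for each $w$. Since $G$ is separated, giving the value $z$ to the whole orbit changes the value of $G$ to $\sum_w\varphi_w(x,z)$, and this is positive. Thus
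\begin{equation}\label{eq:nocommon}
\text{the functions $\varphi_1(x,\cdot),\dots,\varphi_q(x,\cdot)$ have no common minimiser.}
\end{equation}
We will show that~\eqref{eq:nocommon} persists when the same function is added to all of them, where that function is built from other copies of $x$. We will then see that this is impossible for functions with few breakpoints.

\subsection{Admissible Sets}

Consider points $a=(p,x)$, where $p$ consists of the weight, the coordinates in $F$, and possibly further coordinates. The group acts on $x$ only.

\begin{definition}
A non-empty set $Y$ of such points is \emph{admissible} if it is closed under $H$ and is the projection of $\{S=0,\ P=1\}$, for a valid expression $S$ in $p$, $x$ and auxiliary variables such that $S=0$ implies $G(x)=0$.
\end{definition}

Fix valid expressions $U_1,\dots,U_h$ in $p$ and one more variable $z$. For $\alpha\in\Q_{\ge0}^h$ put $U_\alpha=\sum_i\alpha_iU_i$. For $a=(p,x)$ we compare independent and common minimisation:
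\begin{align*}
\ind_a(\alpha)&=\sum_{w=1}^q\min_z\bigl(\varphi_w(x,z)+U_\alpha(z)\bigr),\\
\com_a(\alpha)&=\min_z\sum_{w=1}^q\bigl(\varphi_w(x,z)+U_\alpha(z)\bigr).
\end{align*}
Both are concave and piecewise linear in $\alpha$. We have $\ind_a\le\com_a$, with equality at $\alpha$ exactly when the $q$ functions $\varphi_w(x,\cdot)+U_\alpha$ have a common minimiser.

\begin{lemma}\label{lem:uniform}
Every admissible set has an admissible subset on which the functions $\ind_a$ and $\com_a$ do not depend on $a$.
\end{lemma}
\begin{proof}
We treat $\ind$. The argument for $\com$ is the same with $z_1=\dots=z_q$, and can be applied afterwards. Put
\begin{align*}
\Phi(a,z_1,\dots,z_q)&=\sum_w\bigl(\varphi_w(x,z_w),U_1(z_w),\dots,U_h(z_w)\bigr),\\
Q_a&=\conv\{\Phi(a,z)\mid z\in\cO^q\}+\Q_{\ge0}^{1+h}.
\end{align*}
The polyhedron $Q_a$ determines $\ind_a$, and $Q_{\gamma a}=Q_a$ by~\eqref{eq:equivariant}. It is a Minkowski sum of $q$ polyhedra, each of which comes from functions of one variable with boundedly many breakpoints. So the number of its vertices is bounded independently of $a$.

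Among the admissible subsets of the given set, choose $Y$ with the largest number of vectors that are vertices of $Q_a$ for every $a\in Y$. Let $S$ define $Y$. By Lemma~\ref{lem:cones}, the set $\{\Phi(a,z)\mid a\in Y,\ z\in\cO^q\}$ is a finite union of polyhedra in the non-negative orthant. Hence $Q=\conv\bigcup_{a\in Y}Q_a$ is a polyhedron, and each of its vertices is a value of $\Phi$.

Let $v$ be a vertex of $Q$, and let $\kappa$ be a positive vector for which $v$ is the only minimiser of $\langle\kappa,\cdot\rangle$ on $Q$. On $Z(S)$ we have $\langle\kappa,\Phi\rangle\ge\langle\kappa,v\rangle P$. This follows by normalising if $P>0$, and is trivial if $P=0$. Imposing equality, with $z_1,\dots,z_q$ as auxiliary variables, shows that $\{a\in Y\mid v\in Q_a\}$ is admissible. For every $a$ in this set, $v$ is a vertex of $Q_a$. By the choice of $Y$, the vector $v$ was already a vertex of $Q_a$ for all $a\in Y$. As $v$ was arbitrary, $Q_a=Q$ for all $a\in Y$.
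\end{proof}

\subsection{A Reduction from Independent Set}

This is the only place where~\eqref{eq:nothard} is used. We need the following theorem.

\begin{theorem}[H\aa stad~\cite{Hastad}, Zuckerman~\cite{Zuckerman}]\label{thm:clique}
For every $\delta>0$ it is NP-hard to distinguish $n$-vertex graphs with an independent set of size at least $n^{1-\delta}$ from those in which every independent set has size at most $n^\delta$.
\end{theorem}

Our reduction passes through induced subgraphs without large cliques. The idea of relating such subgraph problems to independent set goes back to Lund and Yannakakis~\cite{LY}.

\begin{lemma}\label{lem:gap}
Let $Y$ be an admissible set on which $\ind=\ind_a$ and $\com=\com_a$ do not depend on $a$. Then $\ind(\alpha)<\com(\alpha)$ for all $\alpha\in\Q_{\ge0}^h$.
\end{lemma}
\begin{proof}
By~\eqref{eq:nocommon}, $\ind(0)<\com(0)$. If the lemma fails, then after scaling there is $\alpha$ with $\ind(\alpha)=\com(\alpha)=:\tau$ and $\ind(s\alpha)<\com(s\alpha)$ for $0\le s<1$. Put $U=U_\alpha$. For $a=(p,x)\in Y$, let $N_w(a)\subseteq\cO$ be the set of minimisers of $\varphi_w(x,\cdot)+U$. The sum of these $q$ functions is minimised exactly on $N(a)=\bigcap_wN_w(a)$, which is non-empty.

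The left derivatives at $s=1$ of $\ind(s\alpha)$ and $\com(s\alpha)$ are
\[\sum_w\max_{N_w(a)}U\qquad\text{and}\qquad q\max_{N(a)}U.\]
The first is strictly larger, since both functions are piecewise linear and they first meet at $s=1$. Also, $\eta=\max_{N(a)}U$ is the same for all $a\in Y$. Fix $(p^*,x^*)\in Y$ and $b\in N(p^*,x^*)$ with $U(b)=\eta$. Some $N_w(p^*,x^*)$ contains an element $z^*$ with $U(z^*)>\eta$. Since $H$ is transitive on $\{1,\dots,q\}$, equation~\eqref{eq:equivariant} gives:
\begin{equation}\label{eq:plant}
\text{for every $w$ there is $a=(p^*,x)\in Y$ with $z^*\in N_w(a)$ and $b\in N(a)$.}
\end{equation}

\emph{Gadgets.} Let $S$ define $Y$. On $Z(S)$ we have $\sum_w(\varphi_w(x,z_w)+U(z_w))\ge\tau P$. Imposing equality gives a valid expression $R(p,x,z_1,\dots,z_q)$, whose auxiliary variables we suppress. When $P=1$, it can be made zero exactly if $(p,x)\in Y$ and $z_w\in N_w(p,x)$ for all $w$. Define also the expression
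\[B=\varphi_1(x,z_1)+\sum_{w\ge2}\bigl(\varphi_w(x,z_w)+U(z_w)\bigr)+(\eta-\tau)P,\]
with $A/\lambda$ in place of $-P$. On $Z(R)$ we have $0\le U(z_1)\le\tau P$ and
\begin{equation}\label{eq:reward}
B=\eta P-U(z_1)\ge-\tau P.
\end{equation}

There is a constant $K$ such that, for each $a\in Y$, the set $\cO$ has a partition into at most $K$ convex pieces for which every $N_w(a)$ is a union of pieces. Put $L=qK$.

Given a graph with $n$ vertices, take one copy of the variables $p$, and one variable $y_i$ for each vertex $i$.
\begin{itemize}
\item For each vertex $i$, take a copy $R_i$ of $R$ and the corresponding copy $B_i$ of $B$, with $z_1=y_i$. All other variables, except $p$, are new.
\item For each ordered $L$-tuple of vertices that forms a clique, cut the tuple into $K$ consecutive blocks of length $q$. Take a new copy of $x$. For each block $(i_1,\dots,i_q)$, take a copy of $R(p,x,y_{i_1},\dots,y_{i_q})$ with this $x$.
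\end{itemize}
Let $\Delta$ be the sum of all these copies of $R$.

Consider one clique of size $L$, and a point at which the copies of $R$ belonging to its vertices and its orderings all vanish. We claim that $B_i\ge0$ for some vertex $i$ of the clique. If $P=0$, this follows from~\eqref{eq:reward}. Otherwise normalise to $P=1$, and look at the ordering that sorts the values $y_i$. Let $a\in Y$ be the point attached to this ordering. At most $K-1$ blocks meet more than one piece, so some block lies in a single piece. That piece meets every $N_w(a)$, and hence lies in $N(a)$. For $i$ in this block we get $U(y_i)\le\eta$, so $B_i\ge0$.

The claim and~\eqref{eq:reward} concern gadgets of fixed size. By Lemma~\ref{lem:penalty}(a) there is a constant $M$, independent of the graph, such that at every point
\begin{align}
B_i&\ge-\tau P-M\Delta&&\text{for each vertex $i$,}\label{eq:one}\\
\max_{i\in C}B_i&\ge-M\Delta&&\text{for each clique $C$ of size $L$.}\label{eq:two}
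\end{align}
The output of the reduction is
\[J=\sum_iB_i+nM\Delta+\lceil\sqrt n\,\rceil P.\]
Put $\delta=1/(3L)$, and let $n$ be large.

\emph{Soundness.} Suppose that all independent sets have size at most $n^\delta$. At any point, the set $I=\{i\mid B_i<-M\Delta\}$ contains no clique of size $L$, by~\eqref{eq:two}. The Erd\H os--Szekeres bound on Ramsey numbers gives $|I|\le(n^\delta+1)^{L-1}$, so $\tau|I|\le\sqrt n$. By~\eqref{eq:one}, $\sum_iB_i\ge-\tau|I|P-nM\Delta$. Hence $J$ is valid.

\emph{Completeness.} Suppose that $I$ is an independent set of size at least $n^{1-\delta}$. Put $p=p^*$. Put $y_i=z^*$ for $i\in I$ and $y_i=b$ for $i\notin I$, and give the value $b$ to the variables $z_2,\dots,z_q$ of each $R_i$. Every clique contains at most one vertex of $I$. By~\eqref{eq:plant}, the remaining variables can therefore be chosen so that $\Delta=0$. At this point $P=1$ and
\[J=\lceil\sqrt n\,\rceil-|I|\,(U(z^*)-\eta)\le-1.\]
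The weight satisfies $\st(t)\le P=1$. Lemma~\ref{lem:cones}, applied to $J$ and the constant $1$, now gives a rational assignment with $J<-\frac12$.

The coefficients of $J$ are polynomially bounded in $n$ and have a fixed common denominator. Clearing it and moving the constant into the threshold turns the question whether $J$ goes below $-\frac14$ into an instance of polynomial size. By Theorem~\ref{thm:clique}, both $\vcsp(\Gamma)$ and $\vcsp^<(\Gamma)$ are NP-hard. This contradicts~\eqref{eq:nothard}.
\end{proof}

\subsection{Counting Vertices}

The last step is modelled on the familiar fact that unions of boundedly many intervals cannot shatter large sets.

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
We construct admissible sets $Y_1,Y_2,\dots$. The points of $Y_i$ contain $i$ copies $x^1,\dots,x^i$ of $x$. The group acts on $x^i$, and the earlier copies belong to $p$. At stage $i$, the expressions $U_1,\dots,U_h$ are the $\varphi_w(x^j,z)$ with $j<i$ and $1\le w\le q$.

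At stage $1$ we start from the zeros of $G$ with $P=1$. At stage $i+1$ we start from the admissible set
\[\{(p,x^i,x^{i+1})\mid(p,x^i)\in Y_i\text{ and }(p,x^{i+1})\in Y_i\}.\]
In each case we pass to a subset by Lemma~\ref{lem:uniform}, so that Lemma~\ref{lem:gap} applies.

Fix $d$ and a point of $Y_d$. Its initial segments lie in $Y_1,\dots,Y_d$. For $0\le i\le d$ put
\[Q_i=\conv\bigl\{(\varphi_w(x^j,z))_{j\le i,\,w\le q}\bigm|z\in\cO\bigr\}+\Q_{\ge0}^{iq}.\]
Thus $Q_0$ has one vertex, and every vertex of $Q_i$ is the image of some $z$.

We claim that at least two vertices of $Q_i$ project to each vertex $v$ of $Q_{i-1}$. Choose a positive vector $\alpha$ whose only minimiser on $Q_{i-1}$ is $v$. The face of $Q_i$ that minimises $(\alpha,0)$ lies over $v$. Suppose that this face has only one vertex, the image of $z$. For large $s$, this vertex minimises $(s\alpha,e_w)$ on $Q_i$ for every unit vector $e_w$. Then $z$ is a common minimiser of the functions $\varphi_w(x^i,\cdot)+U_{s\alpha}$, contrary to Lemma~\ref{lem:gap}. This proves the claim.

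So $Q_d$ has at least $2^d$ vertices. On the other hand, each $\varphi_w(x^j,\cdot)$ has at most $K_0$ breakpoints, where $K_0$ depends only on $G$. Hence $Q_d$ has at most $2(2dqK_0+1)$ vertices. For large $d$ this is a contradiction.
\end{proof}

\section{Hardness of Inexact Languages}\label{sec:exact}

The aim of this section is the following result, which contains part~2 of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:hard}
Let $\Gamma$ be a PL language and $k=(r+1)^2+r$. Then $\vcsp(\Gamma)$ and $\vcsp^<(\Gamma)$ are NP-complete in each of the following cases.
\begin{enumerate}
\item[(a)] The functions in $\Gamma$ are bounded below, and the basic relaxation is not exact.
\item[(b)] Level $k$ of the Sherali--Adams hierarchy is not exact.
\end{enumerate}
\end{theorem}

We continue to assume~\eqref{eq:nothard}, and prove exactness. If $\inf\phi$ is finite, then $\phi-\inf\phi$ is a valid expression. So it suffices to show that $\mu(J)\ge0$ for every valid $J$.

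\subsection{Lifting a Pseudo-Distribution}

We turn a pseudo-distribution into an actual point for a larger, symmetric expression. The construction is the one that relates the basic relaxation to symmetric fractional polymorphisms~\cite{KTZ}.

Let $\mu$ be a pseudo-distribution on $V$, and choose $m$ such that all its probabilities are multiples of $1/m$. Let $\Omega_C$ be the set of words of length $m$ over the alphabet $\prod_{v\in C}D_v$ in which each letter has the frequency given by $\mu_C$. Write $\Omega_v$ for $\Omega_{\{v\}}$. An element of $\Omega_C$ can be read as a family $(\xi_v)_{v\in C}$ with $\xi_v\in\Omega_v$. The symmetric group $H$ on the $m$ positions acts transitively on each $\Omega_C$. Consequently, restriction to $C'\subseteq C$ takes the uniform distribution on $\Omega_C$ to the uniform distribution on $\Omega_{C'}$.

The new set of variables is the disjoint union $W$ of the \emph{fibres} $\Omega_v$. A point $x$ on $W$ gives a pseudo-distribution $\mu^x$ on $V$ of the same level as $\mu$, where $\mu^x_C$ is the distribution of $(x_{\xi_v})_{v\in C}$ for a uniform element of $\Omega_C$. For an expression $J$ on $V$, put
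\[\tJ(x)=\mu^x(J).\]
This is an invariant separated expression on $W$. It has two further properties.
\begin{itemize}
\item If $x^0$ maps each word to its first letter and has the weight of $\mu$, then $\tJ(x^0)=\mu(J)$.
\item An invariant point on $W$ is a point $s$ on $V$, and there $\tJ=J(s)$.
\end{itemize}
The same construction applies to a solution of the basic relaxation, with one set of words for each term.

\begin{proof}[Proof of Theorem~\ref{thm:hard}(a)]
Let $J$ be valid. As the cost functions are bounded below, $\tJ+c$ is valid for some constant $c$. Hence $\tJ\ge0$ wherever $P_\emptyset=\st(t)=0$. Also $\tJ\ge0$ at invariant points. Theorem~\ref{thm:sym}, with $G=0$, $A=\tJ$ and $F=\emptyset$, gives $\mu(J)=\tJ(x^0)\ge0$.
\end{proof}

A finite-valued language on a finite domain $D$ becomes a bounded PLH language when it is composed with a step function from $\Q$ onto $D$. So part~(a) includes the dichotomy of Thapper and \v Zivn\'y~\cite{TZ}.

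\subsection{Costs That Are Unbounded Below}

In general $\tJ$ can be negative at points of infinitesimal weight, and then no fixed variable sets the scale. We will show that this can happen only because of a bounded number of variables of $V$, on which we can condition. The following statement keeps track of these variables. Its case $j=0$ proves Theorem~\ref{thm:hard}(b).

\begin{proposition}\label{prop:stages}
Assume~\eqref{eq:nothard}, and let $0\le j\le r+1$. Let $J$ be valid on $V$, and let $\mu$ be a pseudo-distribution of level $k-j(r+1)$ with values in $\cO$. Suppose that $E_1,\dots,E_j\subseteq V$ are pairwise disjoint, that $|D_v|=1$ for all $v\in E:=E_1\cup\dots\cup E_j$, and that each $P_{V\setminus E_i}$ vanishes on $\prod_vD_v$. Then $\mu(J)\ge0$.
\end{proposition}

The proof is by downward induction on $j$, and occupies the rest of the section.

\paragraph{The case $j=r+1$.}
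Here $\mu$ has level $r$. If $E=V$, then $\mu$ is a single point and we are done. Otherwise fix $v_0\notin E$ and $x\in\prod_vD_v$. For $T\subseteq\{1,\dots,r+1\}$, obtain $x_T$ from $x$ by giving the value $x_{v_0}$ to all variables in $\bigcup_{i\in T}E_i$. Every term of $J$ misses some $E_i$, so $\sum_T(-1)^{|T|}J(x_T)=0$. If $i\in T$, then all coordinates of $x_T$ occur among those of $x$ outside $E_i$, and so $J(x_T)=0$ by Lemma~\ref{lem:null}(a). Hence $J(x)=0$, and Lemma~\ref{lem:null}(b) gives $\mu(J)=0$.

\paragraph{The inductive step.}
Let $j\le r$, assume the proposition for $j+1$, and suppose that $\mu(J)<0$. Form the lift of $\mu$. The fibre of each $v\in E$ is a single fixed variable, which we call $v$ again.

A \emph{section} of a point $x$ on $W$ is a point on $V$ obtained by choosing one variable from each fibre. Let $\tP_C(x)$ be the average of $P_C$ over all sections, and put $\tP=\tP_V$. These expressions are valid, invariant and separated. Call $x$ \emph{null} if $\tP(x)=0$. At a null point all $\tP_C$ vanish, and so does $\tJ$, by both parts of Lemma~\ref{lem:null}.

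Put $G_0=\sum_{i\le j}\tP_{V\setminus E_i}$. The point $x^0$ is a zero of $G_0$ with $\tJ(x^0)<0$. By Lemma~\ref{lem:penalty}(b), there is $\lambda>0$ such that $\tJ+\lambda\tP\ge0$ on $Z(G_0)$, with equality at a non-null point. Let $G_1$ be obtained from $G_0$ by imposing equality.

At an invariant zero of $G_1$, both $\tJ$ and $\tP$ are non-negative, so both vanish. At a non-null zero, $\tJ<0$. Theorem~\ref{thm:sym}, applied to $G_1$ with $A=\tJ$ and $F=E$, therefore shows that $G_1$ has a non-null zero with $P_E=0$. Put $G=G_1+P_E$. This expression is valid, invariant and separated, and:
\begin{enumerate}
\item[(G1)] $\tJ=-\lambda\tP$ on $Z(G)$, so $-\tP$ may be used in expressions in the presence of $G=0$;
\item[(G2)] every null point is a zero of $G$;
\item[(G3)] every invariant zero of $G$ is null;
\item[(G4)] $G$ has a non-null zero.
\end{enumerate}

From now on we use several copies of $W$. \emph{All copies share the weight and the variables in $E$.} For $T\subseteq V\setminus E$, let $[x,z]_T$ agree with $x$ on the fibres over $T$ and with $z$ on the other fibres. The valid expression
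\[X(x,z)=\sum_{T\subseteq V\setminus E}G([x,z]_T)\]
measures the cost of mixing two points. We have $X(\gamma x,\gamma z)=X(x,z)$, and $X(y,y)=0$ for $y\in Z(G)$. Define
\[\beta=\min\{X(y,b)\mid y\in Z(G),\ \tP(y)=1,\ b\text{ null}\}.\]
Such pairs exist. Take $y$ from~(G4), which has $P_E(y)=0$, and give all variables of $b$ outside $E$ the value of one variable in $E$, or the value $0$ if $E=\emptyset$. The minimum is attained by Lemma~\ref{lem:cones}. By normalising,
\begin{equation}\label{eq:beta}
X(y,b)\ge\beta\tP(y)\qquad\text{whenever $y\in Z(G)$ and $b$ is null.}
\end{equation}

\begin{lemma}\label{lem:beta}
$\beta>0$.
\end{lemma}
\begin{proof}
Suppose that $X(y,b)=0$, where $y$ is a non-null zero and $b$ is null. Some section of $y$ has $P_V>0$, while $P_E(y)=0$. So some summand $\Pi(v_0,\dots,v_r)$ is positive on this section, and the set $E_{j+1}=\{v_0,\dots,v_r\}\setminus E$ is non-empty.

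The point $x=[y,b]_{E_{j+1}}$ is non-null, and it is a zero of $G$ because $X(y,b)=0$. By~(G1), $\mu^x(J)<0$. The product of the supports of $\mu^x$ is the set of sections of $x$. On this set $P_{V\setminus E_i}$ vanishes for $i\le j$, since $G_0(x)=0$. It also vanishes for $i=j+1$, since $b$ is null. Now condition $\mu^x$ on the at most $r+1$ variables of $E_{j+1}$. Some outcome has negative value on $J$, which contradicts the proposition for $j+1$.
\end{proof}

By~\eqref{eq:beta}, a point $z$ with $X(y,z)<\beta\tP(y)$ cannot be null. A fixed copy of $y$ can therefore keep another copy away from the null points. The next lemma uses this to bring Theorem~\ref{thm:sym} into play.

\begin{lemma}\label{lem:relay}
Let $R(s,z)$ be a valid expression, where $z$ is a copy of $W$ and $s$ is a further tuple of variables on which $H$ acts. Assume that no term of $R$ contains two distinct variables of $s$ from the same orbit. Suppose that there are $y\in Z(G)$, a null point $b$, and values $s^*,z^*$ with
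\begin{gather*}
X(y,z^*)<\beta\tP(y)=X(y,b),\\
R(s^*,z^*)=0,\qquad R(\gamma s^*,b)=0\quad\text{for all }\gamma\in H.
\end{gather*}
Then $R$ has a zero $(s,z)$ in which $s$ is invariant and $z$ is non-null.
\end{lemma}
\begin{proof}
Take the variables $s$, a copy $p$ of $W$, and a copy $z_\gamma$ of $W$ for each $\gamma\in H$. Let $H$ fix all variables of $p$, act on $s$ as given, and permute the copies $z_\gamma$ by left multiplication of the index. Put
\[G'=G(p)+\sum_\gamma R(\gamma^{-1}s,z_\gamma),\qquad
A=\sum_\gamma\Bigl(X(p,z_\gamma)+\frac\beta\lambda\tJ(p)\Bigr).\]
Both expressions are invariant and separated. On $Z(G')$ we have $A=\sum_\gamma(X(p,z_\gamma)-\beta\tP(p))$. Let $F$ be the set of variables of $p$. If $P_F=0$ at a zero of $G'$, then $\tP(p)=0$, and so $A\ge0$.

Setting $p=y$, $s=s^*$, $z_1=z^*$ and $z_\gamma=b$ for $\gamma\ne1$ gives a zero of $G'$ with $A<0$. By Theorem~\ref{thm:sym} there is an invariant zero with $A<0$. In it, $s$ is invariant and all the $z_\gamma$ are equal to one point $z$. We have $R(s,z)=0$ and $X(p,z)<\beta\tP(p)$, so $z$ is non-null by~\eqref{eq:beta}.
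\end{proof}

\begin{proof}[End of the proof of Proposition~\ref{prop:stages}]
We apply Lemma~\ref{lem:relay} twice. In both cases $R$ is a non-negative combination of copies of $G$, $\tJ$, $\tP$ and $X$, and each term uses at most one variable over each $v\in V$. So the condition on the terms holds.

First let $s$ be a copy of $W$. By~\eqref{eq:beta}, (G1) and Lemma~\ref{lem:penalty}(a), there is a valid expression $R_1(s,z)$ whose zeros are described by
\[s\text{ is null},\qquad z\in Z(G),\qquad X(z,s)=\beta\tP(z).\]
Let $(y,b)$ attain the minimum in the definition of $\beta$, and put $s^*=b$ and $z^*=y$. Then $X(y,z^*)=0<\beta$ and $R_1(s^*,z^*)=0$. Every section of a mixture of $b$ and $\gamma b$ is a section of $b$. Such a mixture is therefore null, so $X(b,\gamma b)=0$ by~(G2), and $R_1(\gamma b,b)=0$. Lemma~\ref{lem:relay} gives a non-null $y'\in Z(G)$ and an \emph{invariant} null point $b'$ with $X(y',b')=\beta\tP(y')$.

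For the second application, let $x$ and $z$ be copies of $W$, and let $e$ be a copy of $W$ in which each fibre is identified to a single variable. Thus $e$ ranges over invariant points. Consider the zeros of $R_1(e,x)+G(z)$, and on them the function
\[X(x,z)-\beta\tP(x),\]
which is an expression by~(G1). It is non-negative when $z$ is null, by~\eqref{eq:beta}. It is negative at $(x,e,z)=(y',b',y')$, by Lemma~\ref{lem:beta}. So Lemma~\ref{lem:penalty}(b) gives $\kappa>0$ such that
\begin{equation}\label{eq:kappa}
X(x,z)-\beta\tP(x)+\kappa\tP(z)\ge0
\end{equation}
on these zeros, with equality at some $(x,e,z)=(y,b,z^*)$ where $\tP(z^*)=1$. Let $R_2$ be obtained by imposing equality in~\eqref{eq:kappa}, and take $s=(x,e)$ and $s^*=(y,b)$.

We have $R_2(s^*,z^*)=0$ and
\[X(y,z^*)=\beta\tP(y)-\kappa<\beta\tP(y)=X(y,b).\]
As $b$ is invariant, $X(\gamma y,b)=X(y,b)=\beta\tP(\gamma y)$, and hence $R_2(\gamma s^*,b)=0$ for all $\gamma$. Lemma~\ref{lem:relay} now gives a zero of $R_2$ with $x$ invariant and $z$ non-null. By~(G3), $\tP(x)=0$. Equality in~\eqref{eq:kappa} then reads $X(x,z)+\kappa\tP(z)=0$, which is impossible because $\tP(z)>0$.

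This contradiction completes the inductive step, and the proof of Theorem~\ref{thm:hard}.
\end{proof}

\section{Tractability of Exact PLH Languages}\label{sec:tract}

We now drop~\eqref{eq:nothard} and prove part~1 of Theorem~\ref{thm:main}. This is where homogeneity is used: it confines the relevant values to a set of polynomial size. The next lemma is a variant of the sampling lemmas of~\cite{BMV18}. We include a proof because we need it for points.

Let $\Gamma$ be PLH, and let $\phi$ have $n$ variables. Write $a_0=t$ for the weight and $a_1,\dots,a_n$ for the coordinates. There is a finite set $C\subseteq\Q\setminus\{0\}$, depending only on $\Gamma$, such that the homogenisation of $\phi$ is linear on each cell with $a_0>0$ of the arrangement
\[a_i=0,\qquad a_i=ca_j\qquad(0\le i,j\le n,\ i\ne j,\ c\in C).\]
We may assume that $C$ contains $1$ and is closed under negation and inverses. Let $\Lambda_n$ consist of $0$ and all products of at most $n$ elements of $C$, and put
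\[\mathcal S_n=\{\rho\pm\eps\,\sigma(1-\eps)^e\mid\rho\in\Lambda_n,\ \sigma\in\Lambda_{2n},\ e\in\mathbb Z,\ |e|\le n\}\subseteq\cO.\]
Since $C$ is fixed, $\mathcal S_n$ has polynomial size.

\begin{lemma}\label{lem:sample}
Consider a cell with $a_0>0$. Its closure is generated by vectors $\rho$ with $\rho_0\in\{0,1\}$ and all $\rho_i\in\Lambda_n$. For each such $\rho$, the cell contains a point of weight $\rho_0+\eps$, with coordinates in $\mathcal S_n$, whose image under $\st$ is $\rho$.
\end{lemma}
\begin{proof}
The closure lies in an orthant, so it is generated by its extreme rays. An extreme ray spans a one-dimensional intersection of hyperplanes of the arrangement. Its non-zero coordinates are therefore connected by equations $a_i=ca_j$, for otherwise one connected component could be scaled separately. Normalise $a_0$ to $1$ if it is non-zero, and otherwise normalise some other coordinate to $\pm1$. All coordinates then lie in $\Lambda_n$.

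The cell is described by the signs of the coordinates and by conditions $|a_i|\le c|a_j|$ and $|a_i|<c|a_j|$ on the non-zero ones, with positive $c\in C$. Replace each strict condition by $|a_i|\le c(1-\eps)|a_j|$. A rational vector of the cell still satisfies this system, so the product of the coefficients along any cycle is at least $1$. As for difference constraints, we obtain a solution by letting $|a_i|$ be the least product of coefficients along a path that ends in $i$, the empty path included. Such a path can be chosen with at most $n$ edges. Dividing by $a_0$ gives a vector $d$ in the cell with $d_0=1$ and entries of the form $\pm\sigma(1-\eps)^e$, where $\sigma\in\Lambda_{2n}$ and $|e|\le n$. The required point is $\rho+\eps d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part~2 is Theorem~\ref{thm:hard}(b). For part~1, suppose that level $k$ is exact.

Exactness extends to pseudo-distributions $\mu$ with values in $\cO$. Indeed, introduce one variable for each pair $(v,d)$ with $d\in D_v$. Then $\mu(J)$ is the value, at a point, of an expression in these variables. Each rational assignment to these variables maps $\mu$ to a pseudo-distribution with rational values. So this expression is valid if $J$ is, and hence $\mu(J)\ge0$.

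For $i\in\{0,1\}$, let $\ell_i$ be the minimum of $\mu(\phi)$ over all pseudo-distributions of level $k$ with weight $i+\eps$ and values in $\mathcal S_n$. This is a linear program of polynomial size. Its coefficients are rational, and can be computed in polynomial time by comparing explicit rational functions of $\eps$. So we can compute $\ell_0$ and $\ell_1$ in polynomial time.

If $\inf\phi$ is finite, then exactness, applied to $\phi-\inf\phi$, gives $\ell_0\ge0$ and $\ell_1\ge\inf\phi$. Hence $\ell_0<0$ implies $\inf\phi=-\infty$.

Suppose that $\ell_0\ge0$. Single points are pseudo-distributions. By Lemma~\ref{lem:sample}, the linear form of $\phi$ on any cell is non-negative at the generators with $\rho_0=0$, and at least $\ell_1$ at the generators with $\rho_0=1$. It follows that $\inf\phi\ge\ell_1$. In particular the infimum is finite, and so it equals $\ell_1$.
\end{proof}

For languages that are bounded below, the same proof works with the basic relaxation in place of level $k$, by Theorem~\ref{thm:hard}(a). Thus, unless $\mathrm P=\mathrm{NP}$, sampling followed by the basic relaxation, as proposed in~\cite{BMV22}, finds the infimum for all such languages for which this can be done efficiently. Example~\ref{ex:median} shows that this fails without a lower bound.

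\begin{corollary}\label{cor:lsc}
For every finite-valued PLH language $\Gamma$, the problem $\vcsp^<(\Gamma)$ is in P or NP-complete. The same holds for $\vcsp(\Gamma)$ if all functions in $\Gamma$ are lower semicontinuous, or if all have finite range.
\end{corollary}
\begin{proof}
It suffices to see that a finite infimum is attained under either condition. This is clear for finite ranges. In general, the infimum is the minimum, over the closure of some cell, of the affine function that describes $\phi$ on that cell. If $\phi$ is lower semicontinuous, it does not exceed this affine function on the closure.
\end{proof}

\subsection{Why the Infimum?}\label{sec:why}

In the tractable case of Theorem~\ref{thm:main}, the only question left open is whether the infimum is attained. That question is a classical CSP in disguise.

Let $\mathfrak A$ be a structure on $\Q$ with finitely many relations, all first-order definable in $(\Q;<,1,(c\cdot)_{c\in\Q})$. For each relation $R$, define a finite-valued PLH function by
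\[f_R(x)=\begin{cases}0&\text{if }x\in R,\\|x_1|&\text{if }x\notin R\text{ and }x_1\ne0,\\1&\text{otherwise.}\end{cases}\]
Every instance over these functions has infimum $0$, as one sees by giving all variables the same small positive value. The infimum is attained exactly when the corresponding instance of $\csp(\mathfrak A)$ is satisfiable. So a dichotomy for the non-strict threshold, with no condition on the cost functions, would include a dichotomy for all these CSPs.

\section{Conclusion and Outlook}\label{sec:end}

We have shown that a single linear programming algorithm computes the infimum for every finite-valued PLH language that is not NP-hard. For such languages, this answers the classification question of~\cite{BMV18}, up to the attainment problem of Section~\ref{sec:why}.

The main remaining problem is to allow the cost $+\infty$. This includes the CSPs of all first-order reducts of $(\Q;<)$ with finitely many constants. Our hardness proof does not extend to this setting, because it needs the cost of changing a single variable to be finite.

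Theorem~\ref{thm:hard} holds for all piecewise linear languages, so for these the open part is algorithmic. When the relaxation is exact but no small sample exists, how hard is it to compute the infimum?

Finally, we do not know whether the level $k$ can be lowered to $O(r)$, or whether exactness is decidable from a description of a PLH language.

\end{document}
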